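\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\newcommand{\rH}{\textup{rainbow-}H}
\newcommand{\rC}{\textup{rainbow-}C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Short Proof of the Generalized Rainbow\\ Tur\'an Bound for Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{generalized rainbow Tur\'an number} $\ex(n,F,\rH)$ measures how many
copies of $F$ a properly edge-colored graph on $n$ vertices can have when none
of its copies of $H$ is rainbow. Balogh, Delcourt, Heath and Li showed that
$\ex(n,C_3,\rC_{2k+1})=O(n^{1+1/k})$ for all $k\geq 2$, by a reduction to the
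rainbow Tur\'an theorems for paths and for even cycles. We give a short direct
proof, with the explicit constant $576k^4$, that assumes neither theorem. It
consists of a greedy argument and one weighted count of closed walks.
\end{abstract}

\section{Introduction}

For a graph $H$, the \emph{Tur\'an number} $\ex(n,H)$ is the largest size of an
$n$-vertex graph with no copy of $H$. Keevash, Mubayi, Sudakov and
Verstra\"ete~\cite{KMSV} defined its rainbow analogue $\ex^*(n,H)$, in which the
host graph is properly edge-colored and only \emph{rainbow} copies of $H$, those
with no repeated color, are forbidden. Alon and Shikhelman~\cite{AS} studied a
different extension, in which one counts copies of a graph $F$ in place of
edges. Making both changes gives the \emph{generalized rainbow Tur\'an number}
$\ex(n,F,\rH)$ of Gerbner, M\'esz\'aros, Methuku and Palmer~\cite{GMMP}: the
largest number of copies of $F$ in a properly edge-colored $n$-vertex graph
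without a rainbow $H$.

The order of $\ex(n,C_s,\rC_t)$ for $s\geq 4$ was found by B.~Janzer~\cite{J1},
who also proved that $\ex(n,C_3,\rC_{2k+1})=\Omega(n^{1+1/k})$ when $k$ is even.
Balogh, Delcourt, Heath and Li~\cite{BDHL} obtained the upper bound
$O(n^{1+1/k})$ for every $k\geq 2$. They first compare the numbers of triangles
and edges, using a double count over subsets of neighborhoods and a theorem on
rainbow paths~\cite{EGM}. They then split the vertices and the colors at random
and invoke the theorem of O.~Janzer~\cite{J2} that
\begin{equation}\label{eqn even}
\ex^*(n,C_{2k})=O(n^{1+1/k}).
\end{equation}

Most of the difficulty lies in~\eqref{eqn even}. Its original proof passes to an
almost regular subgraph and bounds the degenerate closed walks by a dyadic
decomposition. Kim, Lee, Liu and Tran~\cite{KLLT} gave a simpler proof based on
three families of Cauchy--Schwarz inequalities and a lopsided regularization
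lemma. For rainbow cycles of unrestricted length, O.~Janzer and
Sudakov~\cite{JS} avoided regularization by weighting walks with inverse
degrees. Weighted closed walks also appear in recent work of Liu and
Yang~\cite{LY}, which extends~\eqref{eqn even} to bipartite graphs with feedback
vertex number one.

Here we prove the theorem of~\cite{BDHL} from first principles, in the following
form.

\begin{theorem}\label{thm main}
For all $k\geq 2$ and $n\geq 1$,
\[\ex(n,C_3,\rC_{2k+1})\leq 576k^4n^{1+1/k}.\]
\end{theorem}

The proof rests on a fact that does not involve colors: the first half of a
typical weighted closed $2k$-walk does not confine the next vertex to a short
list (Lemma~\ref{lem walk}). Since the lists are arbitrary, one application
rules out repeated vertices, repeated colors, and every obstruction to
rerouting an edge through a triangle. Thus we need no random partition,
regularization or dyadic decomposition, and no separate estimates for different
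kinds of degeneracy. The theorem on rainbow paths and the accompanying double
count are replaced by growing a cycle one vertex at a time
(Lemma~\ref{lem greedy}).

Several ideas are borrowed. Lemma~\ref{lem walk} is a variant of O.~Janzer's
theorem on conflict-free cycles~\cite[Theorem~3.1]{J2}. Cutting a closed walk
into pieces of lengths $k$, $1$ and $k-1$, and comparing closed walks of lengths
$2k$ and $2k-2$, are his ideas. The weights and the lower bound on their sum
come from~\cite{JS}. Lemma~\ref{lem greedy} is a colored version of an argument
of Kostochka, Mubayi and Verstra\"ete~\cite[Lemmas~3.1 and~3.2]{KMV}, and the
final detour through a triangle is as in~\cite{BDHL}. Our contribution is the
short estimate for arbitrary lists and the resulting direct route to
Theorem~\ref{thm main}.

Section~\ref{sec C5} contains the greedy lemma and illustrates it on $C_5$,
where it leads to a smaller constant than the $32$ of~\cite{BDHL}.
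Section~\ref{sec general} proves Theorem~\ref{thm main} for all $k\geq 2$, using
only that lemma from Section~\ref{sec C5}. The length of a path or walk is its
number of edges. Walks, including closed ones, have a specified starting vertex
and direction. We write $c(e)$ for the color of an edge $e$.

\section{No rainbow $C_5$}\label{sec C5}

The comparison of triangles with edges is the same for every cycle length, so we
state it in general.

\begin{lemma}\label{lem greedy}
Let $G$ be a properly edge-colored graph and let $k,m\geq 2$.
\begin{enumerate}
\item[\textup{(a)}] If the ends of a rainbow path of length $m$ have more than
$3(m-1)$ common neighbors, then $G$ has a rainbow $C_{m+2}$.
\item[\textup{(b)}] If $G$ has no rainbow $C_{2k+1}$, then it has at most
$6(k-1)|E(G)|$ triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u$ and $v$ be the ends of the path $P$. At most $m-1$ of their common
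neighbors lie on $P$. For a common neighbor $w$ outside $P$, the color $c(uw)$
differs from that of the edge of $P$ at $u$, so it appears on $P$ for at most
$m-1$ such $w$. The same holds for $c(vw)$. Any remaining common neighbor closes
$P$ into a rainbow cycle.

(b) We claim that every subgraph $H$ with at least one edge has an edge lying in
at most $6(k-1)$ triangles of $H$. Otherwise $H$ has a triangle, which is
rainbow because the coloring is proper. Given a rainbow $C_\ell$ in $H$ with
$\ell\leq 2k$, apply (a) in $H$ to the path obtained by omitting one of its
edges. As $3(\ell-2)\leq 6(k-1)$, this gives a rainbow $C_{\ell+1}$ in $H$.
We eventually reach a rainbow $C_{2k+1}$, which proves the claim. Hence the edges
of $G$ can be deleted one at a time so that each deletion destroys at most
$6(k-1)$ triangles.
\end{proof}

When $k=2$, the edges can be bounded by counting paths of length two.

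\begin{theorem}\label{thm C5}
For all $n\geq 1$, $\ex(n,C_3,\rC_5)\leq 12n^{3/2}$.
\end{theorem}

\begin{proof}
Take a properly edge-colored graph on $n$ vertices with no rainbow $C_5$,
discard the edges lying in no triangle, and let $d$ be the resulting average
degree. We count the walks $xuy$ whose ends are also the ends of a rainbow path
of length three. By Lemma~\ref{lem greedy}(a), there are at most $6n(n-1)$.

Given $u$ and a neighbor $x$, choose a triangle $xuw$. Then $xwuy$ is a rainbow
path for every neighbor $y$ of $u$ except $x$, $w$, and at most one vertex with
$c(uy)=c(xw)$. By convexity,
\[nd(d-3)\leq\sum_u d(u)(d(u)-3)\leq 6n(n-1).\]
So $d\leq\sqrt{6n}+3/2\leq 4\sqrt n$, and Lemma~\ref{lem greedy}(b) bounds the
number of triangles by $3nd\leq 12n^{3/2}$.
\end{proof}

\section{No rainbow $C_{2k+1}$}\label{sec general}

For general $k$ we count closed walks. In the next lemma, $Z(W)$ is a list of
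vertices that are forbidden to follow the walk $W$.

\begin{lemma}\label{lem walk}
Let $k\geq 2$ and $s\geq 1$, and let $H$ be a nonempty graph with at most $n$
vertices and minimum degree $\delta>16k^2sn^{1/k}$. For each walk $W$ of length
$k$ in $H$, let $Z(W)\subseteq V(H)$ have size at most $s$. Then $H$ has a
closed walk $v_0v_1\dots v_{2k-1}v_0$ such that for every $i$, with indices
modulo $2k$,
\[v_{i+k+1}\notin Z(v_iv_{i+1}\dots v_{i+k})
\qquad\text{and}\qquad
v_{i-k-1}\notin Z(v_iv_{i-1}\dots v_{i-k}).\]
\end{lemma}

\begin{proof}
With degrees taken in $H$, let $M$ be the symmetric matrix with
$M_{xy}=1/\sqrt{d(x)d(y)}$ for $xy\in E(H)$ and $M_{xy}=0$ otherwise. The
\emph{weight} $\omega(W)$ of a walk $W$ is the product of the entries of $M$
along its steps. The walks of length $j$ from $x$ to $y$ have total weight
$m_j(x,y)=(M^j)_{xy}$, and the closed walks of length $2j$ have total weight
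\[h_j=\sum_{x,y}m_j(x,y)^2=\tr M^{2j}=\sum_i\lambda_i^{2j},\]
where the $\lambda_i$ are the eigenvalues of $M$. Since $M$ fixes the vector
$(\sqrt{d(x)})_x$, we have $h_k\geq 1$. H\"older's inequality now gives
\begin{equation}\label{eqn holder}
h_{k-1}\leq n^{1/k}h_k^{1-1/k}\leq n^{1/k}h_k.
\end{equation}

Call a closed walk $v_0v_1\dots v_{2k-1}v_0$ \emph{bad} if
$v_{k+1}\in Z(v_0\dots v_k)$, and let $b$ be the total weight of the bad walks.
Define $r(x,y)\geq 0$ by
\[r(x,y)^2=\sum_z M_{yz}^2\,m_{k-1}(z,x)^2.\]
For every $z$ we have $\sum_yM_{yz}^2=\sum_{y\in N(z)}\frac{1}{d(y)d(z)}\leq
1/\delta$, and so $\sum_{x,y}r(x,y)^2\leq h_{k-1}/\delta$.

If $W$ is a walk of length $k$ from $x$ to $y$, then the bad walks that begin
with $W$ have total weight
\[\omega(W)\sum_{z\in Z(W)}M_{yz}\,m_{k-1}(z,x)\leq\omega(W)\sqrt{s}\,r(x,y)\]
by the Cauchy--Schwarz inequality. Summing over $W$, and using Cauchy--Schwarz
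once more followed by~\eqref{eqn holder}, we get
\[b\leq\sqrt{s}\sum_{x,y}m_k(x,y)\,r(x,y)
\leq\sqrt{\frac{s\,h_kh_{k-1}}{\delta}}
\leq h_k\sqrt{\frac{s\,n^{1/k}}{\delta}}<\frac{h_k}{4k}.\]

Each of the $4k$ rotations and reflections $(v_j)_j\mapsto(v_{i\pm j})_j$
permutes the closed walks of length $2k$ and preserves their weights. The walks
sent to a bad walk by at least one of these maps therefore have total weight at
most $4kb<h_k$. Any other closed walk of length $2k$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Let $G$ be a properly edge-colored graph on $n$ vertices without a rainbow
$C_{2k+1}$. Discard the edges lying in no triangle, and for every remaining edge
$e$ choose a triangle $T(e)$ of $G$ containing it. By Lemma~\ref{lem greedy}(b),
it is enough to show that $|E(G)|\leq 96k^3n^{1+1/k}$. If this fails, then
repeatedly removing vertices of degree at most $96k^3n^{1/k}$ leaves a nonempty
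subgraph $H$ with minimum degree greater than $96k^3n^{1/k}$. The triangles
$T(e)$ need not lie in $H$.

For a walk $W$ of length $k$ in $H$ ending at $y$, let $Z(W)$ consist of the
vertices $z\in N_H(y)$ such that, for some edge $e$ of $W$,
\[z\text{ is a vertex of }T(e)\qquad\text{or}\qquad
c(yz)\text{ is a color of }T(e).\]
These triangles have at most $3k$ vertices and $3k$ colors in all, and each
color occurs at most once at $y$. Hence $|Z(W)|\leq 6k$. Let
$v_0v_1\dots v_{2k-1}v_0$ be the closed walk given by Lemma~\ref{lem walk} with
$s=6k$.

Consider the edge $e=v_0v_1$. In either direction around the walk, none of the
$k$ steps following $e$ arrives at a vertex of $T(e)$ or uses a color of $T(e)$.
These steps are
\[v_1\to v_2\to\dots\to v_{k+1}
\qquad\text{and}\qquad
v_0\to v_{2k-1}\to\dots\to v_k,\]
and together they cover the rest of the walk. So $v_2,\dots,v_{2k-1}$ all lie
outside $T(e)$, and none of the edges $v_1v_2,\dots,v_{2k-1}v_0$ has a color of
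$T(e)$.

The same reasoning applies to each of the $2k$ edges of the walk. As every edge
belongs to its own triangle, the walk repeats no vertex and no color, so it is a
rainbow $C_{2k}$. Now replace $e$ by the other two sides of $T(e)$. This adds a
new vertex and two distinct new colors, producing a rainbow $C_{2k+1}$ in $G$, a
contradiction.
\end{proof}

\begin{remark}
Both the proof above and that of Lemma~\ref{lem greedy}(b) find a rainbow
$C_{2k}$ on the way, so the bound of Theorem~\ref{thm main} holds for
$\ex(n,C_3,\rC_{2k})$ as well. Using the edge $e$ itself in place of $T(e)$
allows $s=2k$, and recovers~\eqref{eqn even} in the form
$\ex^*(n,C_{2k})\leq 32k^3n^{1+1/k}$.
\end{remark}

\end{document}
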